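\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}
\newtheorem{theoremin}{Theorem}
\newtheorem{remarkin}{Remark}
\newtheorem{proposition}{Proposition}[section]

\title{Direct proofs of the Chen--Wang estimates for the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a direct proof of the Riemannian curvature ratio estimate of Chen and Wang~\cite{CW}. The proof compares the energies of short paths in two metrics, and it takes no limits. We also give short proofs of the other two theorems of~\cite{CW}. The three arguments are independent of each other, and none uses a result of~\cite{CW} or of its predecessor~\cite{W}. \\

For a Ricci flow $g(t)$ on a manifold $X^m$, write
\begin{align*}
 P(t)=\sup_X |Ric|_{g(t)}, \qquad Q(t)=\sup_X |Rm|_{g(t)}, \qquad \square=\partial_t-\Delta .
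\end{align*}
In Theorem~\ref{thm:1}, a complete flow is understood to have bounded curvature on compact time intervals, as it is in the proof in~\cite{CW}. In particular $Q$ is continuous on $[0,K]$, because Shi's estimates~\cite{Shi} bound $\partial_t Rm$ there.

\begin{theoremin}[Riemannian curvature ratio estimate]\label{thm:1}
There is $\epsilon_0=\epsilon_0(m)>0$ for which the following holds. Let $\{(X^m,g(t)), -\frac18\le t\le K\}$, $K\ge 0$, be a complete Ricci flow with $Q(0)=1$ and $Q\le 2$ on $[-\frac18,0]$. If $T$ is the first positive time at which $Q=2$, then some nonzero tangent vector $V$ satisfies
\begin{align}
 \left|\log\frac{\langle V,V\rangle_{g(0)}}{\langle V,V\rangle_{g(T)}}\right|>\epsilon_0, \label{eq:gap}
\end{align}
and
\begin{align}
 \int_0^T P(t)\,dt>\epsilon_0. \label{eq:int}
\end{align}
Whether or not such a $T$ exists,
\begin{align}
 Q(K)<2^{\frac{1}{\epsilon_0}\int_0^K P(t)dt+1}. \label{eq:ratio}
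\end{align}
\end{theoremin}

\begin{theoremin}[Ricci curvature estimate]\label{thm:2}
Let $\{(X^m,g(t)), -\frac18\le t\le 0\}$ be a complete Ricci flow with $|Rm|\le 2$ on $B_{g(0)}(x_0,1)\times[-\frac18,0]$. Then, for some $A=A(m)$,
\begin{align*}
 \sup_{B_{g(0)}(x_0,\frac12)\times[-\frac1{16},0]}|Ric|\le A\,\|R\|^{\frac12}_{L^\infty\left(B_{g(0)}(x_0,1)\times[-\frac18,0]\right)}.
\end{align*}
\end{theoremin}

The proof of Theorem~\ref{thm:1} in~\cite{CW} is by contradiction. It combines bounds on all derivatives of curvature, the Cheeger--Gromov--Taylor injectivity radius estimate, smooth Cheeger--Gromov compactness, and the Calabi--Hartman theorem on the smoothness of isometries. We replace these by a bound on $\nabla Rm$, the Taylor expansion of a metric in normal coordinates, and a parity argument. This also gives a rate: for $\epsilon$-close metrics, the values of $|Rm|$ differ by $O(\epsilon^{1/3})$ (Proposition~\ref{prn:compare}). Two ideas are kept from~\cite{W,CW}. One is to work on a tangent space, so that collapsing does not matter. The other is to count the times at which $Q$ doubles.

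Theorem~\ref{thm:2} was obtained in~\cite{W,CW} by Moser iteration on a noncollapsed lift. Another proof, by an integral estimate and parabolic regularity, is in~\cite[Lemma 6.1]{BZ}. Here it follows from one application of the maximum principle, in the manner of Bernstein and Shi. \\

The last estimate concerns volume.

\begin{theoremin}[Volume ratio estimate]\label{thm:3}
Let $\{(X^m,g(t)), -1\le t\le 0\}$ be a Ricci flow on a closed manifold with $R\ge-\sigma_-$, where $\sigma_-\ge0$. Then for all $x_0\in X$ and $r\in(0,1]$,
\begin{align*}
 \Vol_{g(0)}\left(B_{g(0)}(x_0,r)\right)\le (\pi e)^{\frac m2}\,e^{1+\frac14\sigma_-}\,r^m .
\end{align*}
\end{theoremin}

Theorem 3 of~\cite{CW} assumes in addition an upper bound for $R$ and a lower bound for Perelman's $\mu$-functional. Its constant is at least $(4\pi)^{m/2}e^{1+\sigma_-}$, so it is contained in Theorem~\ref{thm:3}. The corollaries in~\cite{CW} follow from the three theorems as they do there.

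\begin{remarkin}
Direct estimates of $Rm$ by $Ric$ were proved by Kotschwar--Munteanu--Wang~\cite{KMW}, from a space-time bound on $Ric$, and by He~\cite{He}, from initial bounds on $Ric$ and two of its derivatives. These do not address (\ref{eq:gap}), which compares only two time slices, possibly far apart. For scalar curvature, one-sided quantitative comparisons of $C^0$-close metrics are due to Mazurowski--Yao~\cite{MY} and Lee~\cite{Lee}, who use harmonic functions and the Ricci--DeTurck flow respectively.
\end{remarkin}

\begin{remarkin}
The volume upper bound was found independently by Zhang~\cite{Zh}. Bamler~\cite[Theorem 8.1]{Bam} showed that a lower bound for $R$ suffices. What we offer in Theorem~\ref{thm:3} is therefore only the short proof and the explicit constant.
\end{remarkin}

Theorems~\ref{thm:1} and~\ref{thm:2} are proved in section 2, and Theorem~\ref{thm:3} in section 3.

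\section{Curvature estimates}

Theorem~\ref{thm:1} rests on the following statement, in which no flow appears.

\begin{proposition}\label{prn:compare}
Given $m$ and $\Lambda$, there are $\epsilon_1,C_1>0$ with the following property. Let $g,h$ be complete metrics on $X^m$, each satisfying $|Rm|+|\nabla Rm|\le\Lambda$. If $e^{-\epsilon}g\le h\le e^{\epsilon}g$ with $0<\epsilon\le\epsilon_1$, then
\begin{align*}
 \big|\,|Rm|_g(p)-|Rm|_h(p)\,\big|\le C_1\epsilon^{\frac13}\qquad\text{for every } p\in X.
\end{align*}
\end{proposition}

\begin{proof}
Put $r=\epsilon^{1/3}$. The constants in $O(\cdot)$, and the required smallness of $r$, depend only on $m$ and $\Lambda$. Let $B(\rho)$ denote the open ball of radius $\rho$ about $0$ in $\R^m$.

Choose a $g$-orthonormal frame at $p$. It turns the exponential map of $g$ into a map $E_g:\R^m\to X$, and the curvature tensor at $p$ into a tensor $Rm_g$ on $\R^m$. Set $S_g(x,y)=Rm_g(x,y,y,x)$, which is the sectional curvature times $|x\wedge y|^2$. Define $E_h$, $Rm_h$, $S_h$ in the same way from an $h$-orthonormal frame. The classical expansion in normal coordinates reads
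\begin{align}
 (E_g^*g)_x(w,w)=|w|^2-\tfrac13S_g(x,w)+O(r^3|w|^2),\qquad x\in B(8r), \label{eq:taylor}
\end{align}
and likewise for $h$. To check the remainder, write the Jacobi field $J(s)=(dE_g)_{sx}(sw)$ in a parallel frame. It solves $J''+M(s)J=0$ with $J(0)=0$ and $J'(0)=w$, where $M(s)=M(0)+O(r^3)$, $M(0)=O(r^2)$ and $\langle M(0)w,w\rangle=S_g(x,w)$. Hence $J(1)=w-\frac16M(0)w+O(r^3|w|)$, which gives (\ref{eq:taylor}).

\medskip
\noindent\emph{Step 1. The change of normal coordinates.}
By (\ref{eq:taylor}), the pullbacks of $g$ and $h$ by either $E_g$ or $E_h$ lie between $\frac12$ and $2$ times the Euclidean metric on $B(8r)$. In particular both maps are local diffeomorphisms there.

For $x\in B(4r)$, lift the path $E_h(sx)$, $0\le s\le1$, through $E_g$, starting at $0$. The lift has speed at most $2|x|<8r$, so it stays in a compact subset of $B(8r)$ and exists up to $s=1$. Call its endpoint $F(x)$. Lifts depend continuously on the path, so $F$ is locally $E_g^{-1}\circ E_h$. Exchanging $g$ and $h$, we get two smooth $2$-Lipschitz maps $F,G:B(4r)\to B(8r)$ that fix $0$ and satisfy
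\begin{align*}
 E_g\circ F=E_h,\qquad E_h\circ G=E_g .
\end{align*}
On $B(2r)$, both $G\circ F$ and the identity are lifts of $E_h$ through $E_h$ that fix $0$. Hence $G\circ F=\mathrm{id}$ there.

\medskip
\noindent\emph{Step 2. Segments almost minimize energy.}
Let $\gamma:[0,1]\to B(8r)$ be a path from $x$ to $y$ with $|\gamma'|\le8r$. Define
\begin{align*}
 \mathcal E_g(\gamma)=\int_0^1|(E_g\circ\gamma)'|_g^2\,ds,\qquad D_g(x,y)=|x-y|^2-\tfrac13S_g(x,y),
\end{align*}
and define $\mathcal E_h$, $D_h$ likewise. Let $\sigma(s)=x+s(y-x)$ and $a=\|\gamma'-\sigma'\|_{L^2}$. Then $|\gamma-\sigma|\le a$ and $\int|\gamma'|^2=|x-y|^2+a^2$. Since $\sigma\wedge\sigma'=x\wedge y$, we have $S_g(\sigma,\sigma')=S_g(x,y)$ for all $s$. Since $S_g$ is a homogeneous quartic with bounded coefficients, it follows that $\int S_g(\gamma,\gamma')=S_g(x,y)+O(r^3a)$. So (\ref{eq:taylor}) gives
\begin{align*}
 \mathcal E_g(\gamma)=D_g(x,y)+a^2+O(r^3a)+O(r^5).
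\end{align*}
Now $a^2-Cr^3a\ge-\frac14C^2r^6$, and $a=0$ for the segment. Therefore
\begin{align}
 D_g(x,y)\le\mathcal E_g(\gamma)+O(r^5),\qquad \mathcal E_g(\sigma)=D_g(x,y)+O(r^5), \label{eq:energy}
\end{align}
and the same holds for $h$.

From now on let $|x|,|y|\le r$. The paths $E_g\circ F\circ\sigma$ and $E_h\circ\sigma$ in $X$ coincide. By (\ref{eq:energy}) and $\epsilon=r^3$,
\begin{align*}
 D_g(Fx,Fy)\le\mathcal E_g(F\circ\sigma)+O(r^5)\le e^{\epsilon}\mathcal E_h(\sigma)+O(r^5)=D_h(x,y)+O(r^5).
\end{align*}
The image under $G$ of the segment from $Fx$ to $Fy$ joins $x$ to $y$ with speed at most $8r$, and it gives the opposite inequality. Thus $D_g(Fx,Fy)=D_h(x,y)+O(r^5)$. The case $y=0$ says that $|Fx|^2=|x|^2+O(r^5)$. Expanding the squares, we arrive at
\begin{align}
 6\langle Fx,Fy\rangle+S_g(Fx,Fy)=6\langle x,y\rangle+S_h(x,y)+O(r^5). \label{eq:gram}
\end{align}

\medskip
\noindent\emph{Step 3. Parity.}
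By (\ref{eq:gram}), $\langle Fx,Fy\rangle=\langle x,y\rangle+O(r^4)$. So the vectors $r^{-1}F(re_i)$ have Gram matrix $I+O(r^2)$, and Gram--Schmidt produces an orthonormal basis within $O(r^2)$ of them. After rotating the $g$-frame, which preserves (\ref{eq:gram}), we may assume that $F(re_i)=re_i+O(r^3)$. Taking $y=re_i$ then gives $\langle Fx,e_i\rangle=\langle x,e_i\rangle+O(r^3)$ for each $i$. In other words,
\begin{align*}
 Fx=x+u(x),\qquad u(x)=O(r^3).
\end{align*}
Substituting this in (\ref{eq:gram}), we find
\begin{align*}
 S_h(x,y)-S_g(x,y)=6\langle u(x),y\rangle+6\langle x,u(y)\rangle+O(r^5).
\end{align*}
The left side is even in $x$ and even in $y$. On the right, the first term is odd in $y$ and the second is odd in $x$. Averaging over the four pairs $(\pm x,\pm y)$ therefore leaves
\begin{align*}
 S_h(x,y)-S_g(x,y)=O(r^5)\qquad\text{for } |x|,|y|\le r.
\end{align*}
By homogeneity, $S_h-S_g=O(r)$ on pairs of unit vectors. An algebraic curvature tensor is recovered linearly from $S$ by polarization, so $|Rm_h-Rm_g|=O(r)$ as tensors on $\R^m$. Both frames are orthonormal, and the proposition follows.
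\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Shi's estimate~\cite{Shi} states that if a complete Ricci flow has $|Rm|\le2$ on $X\times[t-\frac18,t]$, then $|\nabla Rm|\le C(m)$ at time $t$. Since $Q\le2$ on $[-\frac18,T]$, both $g(0)$ and $g(T)$ satisfy $|Rm|+|\nabla Rm|\le\Lambda(m)$. Fix $\epsilon_0=\epsilon_0(m)>0$ with $2\epsilon_0\le\epsilon_1$ and $C_1(2\epsilon_0)^{1/3}<1$.

As $Q(T)-Q(0)=1$, Proposition~\ref{prn:compare} rules out $e^{-2\epsilon_0}g(0)\le g(T)\le e^{2\epsilon_0}g(0)$. Hence some $V\neq0$ satisfies
\begin{align*}
 2\epsilon_0<\left|\log\frac{\langle V,V\rangle_{g(0)}}{\langle V,V\rangle_{g(T)}}\right|
 =\left|\int_0^T\frac{2Ric(V,V)}{\langle V,V\rangle_{g(t)}}\,dt\right|\le2\int_0^TP(t)\,dt .
\end{align*}
This proves (\ref{eq:gap}) and (\ref{eq:int}).

Let $N\ge0$ be the integer with $2^N\le\max_{[0,K]}Q<2^{N+1}$. For $0\le i\le N$, let $t_i$ be the first time in $[0,K]$ at which $Q=2^i$. For $i<N$, the flow $2^ig(t_i+2^{-i}t)$ satisfies the hypotheses of the theorem, and $\int P\,dt$ is scale invariant. So (\ref{eq:int}) gives $\int_{t_i}^{t_{i+1}}P\,dt>\epsilon_0$. Summing over $i$ yields $N\epsilon_0\le\int_0^KP\,dt$. Together with $Q(K)<2^{N+1}$, this is (\ref{eq:ratio}).
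\end{proof}

For Theorem~\ref{thm:2}, the point is that $\square R$ is large enough to absorb every error term in the evolution of a localized $|Ric|^2$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
All constants in this proof depend only on $m$. Put $U=B_{g(0)}(x_0,1)\times[-\frac18,0]$. On $U$ the standard evolution equations give
\begin{align*}
 \square R=2|Ric|^2,\qquad \square|Ric|^2\le-2|\nabla Ric|^2+C|Ric|^2 .
\end{align*}
Fix $(y,s)\in B_{g(0)}(x_0,\frac12)\times[-\frac1{16},0]$. The metrics $g(t)$ are uniformly equivalent on $B_{g(0)}(x_0,1)$. So there is $\rho=\rho(m)\in(0,\frac14]$ such that $B_{g(t)}(y,2\rho)\subset B_{g(0)}(y,\frac14)$ for all $t$. Set
\begin{align*}
 d=d_{g(t)}(y,\cdot),\qquad \phi=\rho^2+t-s-d^2,\qquad \Omega=\{\phi\ge0,\ t\le s\}.
\end{align*}
Then $\Omega$ is a compact subset of $U$, and $\phi\le1$ on it. At points of $\Omega$ where $d^2$ is smooth, we have $|\partial_td|\le Cd$, and $\Delta d^2\le C$ by Laplacian comparison. Hence $|\nabla\phi|\le1$ and $\square\phi\le C$ there, and so
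\begin{align*}
 \square\left(\phi^2|Ric|^2\right)\le-2\phi^2|\nabla Ric|^2+8\phi|Ric||\nabla Ric|+C|Ric|^2\le C_2|Ric|^2
\end{align*}
for some $C_2>0$. The function $\Phi=\phi^2|Ric|^2-C_2R$ thus satisfies $\square\Phi\le-C_2|Ric|^2$.

Let $(x,t)$ be a maximum point of $\Phi$ on $\Omega$. If $\phi(x,t)>0$, then $\square\Phi\ge0$ at $(x,t)$, which forces $Ric(x,t)=0$. (If $x$ lies in the cut locus of $y$, use Calabi's trick. Let $z$ be the midpoint of a minimizing $g(t)$-geodesic from $y$ to $x$. Replace $d(\cdot,t')$ by $d_{g(t')}(z,\cdot)$ plus the $g(t')$-length of the arc from $y$ to $z$. This upper barrier is smooth near $(x,t)$ and obeys the same bounds at $(x,t)$, and the modified $\Phi$ still has a local maximum there.)

In every case, then, $\phi^2|Ric|^2$ vanishes at $(x,t)$, and so $\Phi\le C_2\|R\|_{L^\infty(U)}$ on $\Omega$. At $(y,s)$ this gives $\rho^4|Ric|^2\le2C_2\|R\|_{L^\infty(U)}$. Take $A=\rho^{-2}\sqrt{2C_2}$.
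\end{proof}

\section{Volume estimates}

As in~\cite{CW,Zh}, we look for a positive solution of the heat equation that has bounded mass and is at least $cr^{-m}$ on the ball. Instead of the fundamental solution, we use the solution whose initial value is the conjugate heat kernel. A single inequality then gives the lower bound.

Fix $\tau\in(0,1]$. For $t\in[-\tau,0]$, let $\mathcal H_tf$ be the value at time $0$ of the solution of $\square v=0$ with $v(\cdot,t)=f$. Let $u>0$ be the conjugate heat kernel based at $(x_0,0)$, taken at time $-\tau$. Thus $\mathcal H_{-\tau}f(x_0)=\int_X fu\,d\mu_{g(-\tau)}$ and $\int_X u\,d\mu_{g(-\tau)}=1$. We quote one standard consequence of Perelman's monotonicity formula~\cite{Pe}, the nonpositivity of the pointed Nash entropy (see~\cite[Section 2.2]{HN}):
\begin{align}
 \int_Xu\log u\,d\mu_{g(-\tau)}\ge-\frac m2\log(4\pi e\tau). \label{eq:nash}
\end{align}

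The next proposition is the logarithmic Harnack inequality of F.-Y. Wang~\cite{FW}, in a form known for super Ricci flows (see Kopfer--Sturm~\cite{KS}). We include the usual interpolation proof.

\begin{proposition}\label{prn:harnack}
If $w>0$ solves $\square w=0$ on $X\times[-\tau,0]$, then for every $x\in X$,
\begin{align*}
 \log w(x,0)\ge\int_Xu\log w(\cdot,-\tau)\,d\mu_{g(-\tau)}-\frac{d_{g(0)}^2(x,x_0)}{4\tau}.
\end{align*}
\end{proposition}

\begin{proof}
If $\square v=0$, then $\square|\nabla v|^2=-2|\nabla^2v|^2\le0$. By the maximum principle, $|\nabla\mathcal H_tf|^2_{g(0)}\le\mathcal H_t|\nabla f|^2_{g(t)}$ for every smooth $f$. Put $\psi(\cdot,t)=\mathcal H_t\log w(\cdot,t)$. By Duhamel's formula,
\begin{align*}
 \partial_t\psi=\mathcal H_t(\square\log w)=\mathcal H_t|\nabla\log w|^2_{g(t)}\ge|\nabla\psi|^2_{g(0)}.
\end{align*}
Let $\gamma:[-\tau,0]\to X$ be a minimizing $g(0)$-geodesic from $x_0$ to $x$. Then, with norms taken in $g(0)$,
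\begin{align*}
 \frac{d}{dt}\psi(\gamma(t),t)\ge|\nabla\psi|^2-|\nabla\psi||\gamma'|\ge-\frac{|\gamma'|^2}{4}=-\frac{d_{g(0)}^2(x,x_0)}{4\tau^2}.
\end{align*}
Integrating over $[-\tau,0]$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Take $\tau=r^2/4$, and let $w$ solve $\square w=0$ with $w(\cdot,-\tau)=u$. Proposition~\ref{prn:harnack} and (\ref{eq:nash}) give
\begin{align*}
 w(\cdot,0)\ge e^{-1}(\pi e)^{-\frac m2}r^{-m}\qquad\text{on } B_{g(0)}(x_0,r).
\end{align*}
On the other hand $\frac{d}{dt}\int_Xw\,d\mu=-\int_XRw\,d\mu\le\sigma_-\int_Xw\,d\mu$, so $\int_Xw\,d\mu_{g(0)}\le e^{\sigma_-\tau}\le e^{\sigma_-/4}$. These two bounds prove the theorem.
\end{proof}

\end{document}
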